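\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\hf}{\mathcal F}
\newcommand{\ha}{\mathcal A}
\newcommand{\hh}{\mathcal H}
\newcommand{\hp}{\mathcal P}
\newcommand{\hk}{\mathcal K}
\DeclareMathOperator{\piv}{piv}

\title{The Erd\H{o}s--Kleitman matching problem for vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s asked how large a family of subsets of an $n$-set can be if it has no $s$ pairwise disjoint members. Kleitman found the answer in 1968 for two residue classes of $n$ modulo $s$, but no general answer is known. We solve the corresponding problem for vector spaces. For every prime power $q$ and all $n\geq s\geq3$, we determine the largest families of subspaces of $\mathbb F_q^n$, of arbitrary dimensions, in which no $s$ members form a direct sum. Only two constructions occur, and we give the exact threshold between them.
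\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and $[a,b]=\{a,\ldots,b\}$. Throughout, $V$ is an $n$-dimensional vector space over $\mathbb F_q$. The number of its $k$-dimensional subspaces, or $k$-subspaces, is
\[
\gb nk=\prod_{i=0}^{k-1}\frac{q^{n-i}-1}{q^{k-i}-1}.
\]
For a family $\hf$ of subspaces (or sets), $\hf_k$ consists of its members of dimension (or size) $k$.

Given $n\geq s\geq2$, define the integers $m\geq1$ and $\ell$ by
\begin{equation}\label{eq-n}
n=s(m+1)-\ell,\qquad 1\leq\ell\leq s.
\end{equation}
Let $e(n,s)$ be the maximum size of a family of subsets of $[n]$ with no $s$ pairwise disjoint members. Finding $e(n,s)$ is known as the Erd\H{o}s--Kleitman matching problem.

\begin{theorem}[Kleitman \cite{K}]\label{thm-K}
We have $e(n,s)=\sum_{k>m}\binom nk$ if $\ell=1$, and $e(n,s)=\binom{n-1}m+\sum_{k>m}\binom nk$ if $\ell=s$.
\end{theorem}

For the other residues, Frankl and Kupavskii \cite{FK} studied the family
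\begin{equation}\label{eq-FK}
\{A\subset[n]\colon |A|+|A\cap[\ell-1]|\geq m+1\}
\end{equation}
and proved that it is optimal when $s\geq\ell m+3\ell+3$. Further ranges and constructions were found by Chi and Wang \cite{CW1,CW2}.

We consider subspaces, with the notion of matching used by Feng, Shangguan, Yang and Zhang \cite{FSYZ}.

\begin{definition}
Non-zero subspaces $F_1,\ldots,F_s$ of $V$ form an $s$-matching if their sum is direct. Let $e_q(n,s)$ be the maximum size of a family of non-zero subspaces of $V$ that contains no $s$-matching.
\end{definition}

For $n<s$ there are no $s$-matchings at all. Admitting the zero subspace, both in families and in matchings of distinct members, would not change the maximum for $n\geq s$, since it can be exchanged for any subspace outside the family.

The case $s=2$ is the case of intersecting families, and there the answer is known.

\begin{theorem}[\cite{BBSW}, \cite{FT}]\label{thm-s2}
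We have $e_q(n,2)=\sum_{k>m}\gb nk$ for $n=2m+1$, and $e_q(n,2)=\gb{n-1}m+\sum_{k>m}\gb nk$ for $n=2m$.
\end{theorem}

For subspaces of one fixed dimension, an analogue of the Erd\H{o}s Matching Conjecture was proposed in \cite{FSYZ}. It was recently proved in \cite{EMT}, and it also follows from the $r$-wise intersection theorem of Li, Lv and Wen \cite{LLW}. We need it in the following form.

\begin{theorem}[\cite{EMT}, \cite{LLW}; for $\ell=2$, \cite{H}, \cite{FW}, \cite{T}]\label{thm-U}
Let $\ell\geq2$, $m\geq1$, $n\geq\ell m$ and $n>2m$. Let $\hh$ be a largest family of $m$-subspaces of $V$ with no $\ell$-matching.
\begin{itemize}
\item[(i)] If $n\geq\ell(m+1)-2$, then $\hh$ consists of all $m$-subspaces that meet some fixed $(\ell-1)$-subspace non-trivially.
\item[(ii)] If $n<\ell(m+1)-2$, then $\hh$ consists of all $m$-subspaces of some fixed $(\ell m-1)$-subspace.
\end{itemize}
\end{theorem}

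For $\ell\geq3$ this is \cite[Theorem 1.3]{LLW} applied to the annihilators of the members of $\hh$, with $r=\ell$, $k=n-m$ and $t=n-\ell m+1$.

For subspaces $W,U$ of $V$ with $\dim W=\ell-1$ and $\dim U=\ell m-1$, define
\begin{align*}
\hp(W)&=\{F\leq V\colon \dim F+\dim(F\cap W)\geq m+1\},\\
\hk(U)&=\{F\leq V\colon \dim F\geq m+1\}\cup\{F\leq U\colon\dim F=m\}.
\end{align*}
The first family is modelled on \eqref{eq-FK}. Neither contains an $s$-matching. Indeed, over any matching the quantities $\dim F+\dim(F\cap W)$ add up to at most $n+\ell-1<s(m+1)$. By \eqref{eq-n}, an $s$-matching in $\hk(U)$ would have at least $\ell$ members of dimension $m$, and their direct sum does not fit into $U$. We write $\hp$ and $\hk$ when the choice of $W$ and $U$ does not matter.

As far as we know, $e_q(n,s)$ has not been determined before for $s\geq3$. Our main result determines it together with all extremal families.

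\begin{theorem}\label{thm-main}
Let $q$ be a prime power, let $n\geq s\geq3$, and define $m,\ell$ by \eqref{eq-n}. Then
\[
e_q(n,s)=\max\{|\hp|,|\hk|\}.
\]
If $n\geq\ell(m+1)-2$, the extremal families are exactly the families $\hp(W)$. Otherwise they are exactly the families $\hk(U)$.
\end{theorem}

Explicitly,
\[
|\hp|=\sum_{\substack{0\leq j\leq k\leq n\\ k+j>m}}q^{(k-j)(\ell-1-j)}\gb{\ell-1}j\gb{n-\ell+1}{k-j},
\qquad
|\hk|=\gb{\ell m-1}m+\sum_{k>m}\gb nk .
\]
Theorems \ref{thm-s2} and \ref{thm-main} together give $e_q(n,s)$ for all parameters. In particular, Theorem \ref{thm-K} carries over unchanged.

\begin{corollary}
For $n\geq s\geq2$ we have $e_q(n,s)=\sum_{k>m}\gb nk$ if $\ell=1$, and $e_q(n,s)=\gb{n-1}m+\sum_{k>m}\gb nk$ if $\ell=s$.
\end{corollary}

The proof uses Theorem \ref{thm-U} for the members of dimension $m$. The remaining work concerns the interaction between dimensions. We show that it never pays to give up a subspace of dimension greater than $m$, and that subspaces of dimension less than $m$ pay only in the way they occur in $\hp$.

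\section{Tools of the proof}

For $k$-sets $A=\{a_1<\cdots<a_k\}$ and $B=\{b_1<\cdots<b_k\}$, write $A\prec B$ if $a_i\leq b_i$ for every $i$. A family $\ha$ of sets is \emph{shifted} if $A\prec B\in\ha$ implies $A\in\ha$. For $i<j$, the shift $S_{ij}$ of Erd\H{o}s, Ko and Rado replaces $j$ by $i$ in each member that contains $j$ but not $i$, unless the resulting set is already a member. Finitely many shifts turn any family into a shifted one (see \cite{F87}). A family of sets or subspaces is an \emph{up-set} if it is closed under passing to supersets or superspaces.

Define the \emph{weight} of a set and of a family of sets by
\[
w(A)=q^{\sum_i(a_i-i)},\qquad w(\ha)=\sum_{A\in\ha}w(A).
\]
Fix a basis $e_1,\ldots,e_n$ of $V$ and put $E_t=\langle e_1,\ldots,e_t\rangle$. The \emph{pivot set} of a subspace $F$ is
\[
\piv(F)=\{t\in[n]\colon F\cap E_t\neq F\cap E_{t-1}\},
\]
so that $\dim(F\cap E_t)=|\piv(F)\cap[t]|$. In the exterior algebra $\bigwedge V$, let $e_A=e_{a_1}\wedge\cdots\wedge e_{a_k}$, and let $\omega_F$ be the product of the vectors in a basis of $F$. This element is determined up to a non-zero scalar. The sum of $F_1,\ldots,F_s$ is direct if and only if $\omega_{F_1}\wedge\cdots\wedge\omega_{F_s}\neq0$.

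The next statement is immediate from the reduced echelon form.

\begin{fact}\label{fact-piv}
Exactly $w(A)$ subspaces $F$ have $\piv(F)=A$. For each of them, $\omega_F$ is a linear combination of the $e_B$ with $B\prec A$, and the coefficient of $e_A$ is non-zero.
\end{fact}

We now pass from subspaces to weighted sets. Replacing a subspace of $\bigwedge V$ by a monomial one is the idea of Kalai's algebraic shifting \cite{Ka}; see Scott and Wilmer \cite{SW} and Woodroofe \cite{Wo} for its use in intersection problems. Li, Lv and Wen \cite{LLW} developed a combinatorial shifting of subspaces, which gives a reduction of the same kind for $r$-wise $t$-intersecting families. We give a short proof of the version that we need.

\begin{proposition}\label{prop-red}
Let $\hf$ be a family of non-zero subspaces of $V$ with no $s$-matching. Then there is a shifted up-set $\ha$ of non-empty subsets of $[n]$, with no $s$ pairwise disjoint members, such that $|\hf_k|\leq w(\ha_k)$ for every $k$.
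\end{proposition}

\begin{proof}
Call a graded subspace $L$ of $\bigoplus_{k\geq1}\bigwedge^kV$ \emph{admissible} if every product of $s$ elements of $L$ is zero. Let $N_k(L)$ be the number of $k$-subspaces $F$ with $\omega_F\in L$. The span $L$ of $\{\omega_F\colon F\in\hf\}$ is admissible, and $N_k(L)\geq|\hf_k|$.

Given a decomposition $V=H\oplus\langle z\rangle$, extend the projection onto $H$ to an algebra homomorphism $\pi\colon\bigwedge V\to\bigwedge H$. Its kernel is $z\wedge\bigwedge V$. For an admissible $L$, put
\[
L'=\pi(L)\oplus(L\cap\ker\pi).
\]
We claim that $L'$ is admissible and that $N_k(L')\geq N_k(L)$ for every $k$.

Consider a product of $s$ factors, each from $\pi(L)$ or from $L\cap\ker\pi$. If all are of the first kind, the product vanishes because $\pi$ is a homomorphism. If two are of the second kind, it vanishes because $z\wedge z=0$. If exactly one is of the second kind, then replacing each other factor $\pi(\omega)$ by $\omega\in L$ leaves the product unchanged, so it is again zero. Hence $L'$ is admissible.

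If $z\in F$ and $\omega_F\in L$, then $\omega_F\in L\cap\ker\pi\subset L'$. Every $k$-subspace not containing $z$ can be written uniquely as
\[
G_\varphi=\{v+\varphi(v)z\colon v\in G\},
\]
where $G$ is a $k$-subspace of $H$ and $\varphi$ is a linear functional on $G$. Fix $G$. We may take $\omega_{G_\varphi}=\omega_G+\eta(\varphi)$, where $\eta(\varphi)\in\ker\pi$ depends linearly on $\varphi$. Suppose that $\Phi=\{\varphi\colon\omega_{G_\varphi}\in L\}$ is non-empty, and fix $\varphi_0\in\Phi$. Then $\omega_G\in\pi(L)$, and $\eta(\varphi-\varphi_0)\in L\cap\ker\pi$ for all $\varphi\in\Phi$. Thus the $|\Phi|$ subspaces $G_{\varphi-\varphi_0}$ are counted by $N_k(L')$. Summing over $G$ proves the claim.

Apply this operation for $i=1,\ldots,n$ in turn, with $z=e_i$ and $H=\langle e_a\colon a\neq i\rangle$, and let $\pi_i$ be the corresponding projection. Step $i$ makes the space invariant under $\pi_i$. Later steps preserve this, since the $\pi_i$ commute. The resulting space is therefore invariant under each coordinate projection $\prod_{i\in A}(1-\pi_i)\prod_{i\notin A}\pi_i$. Hence it is the span of $\{e_A\colon A\in\ha\}$ for some family $\ha$.

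Next let $i<j$, and take $z=e_j-e_i$ and $H=\langle e_a\colon a\neq j\rangle$, so that $\pi(e_j)=e_i$. Our space is the direct sum of spaces $L_B\wedge e_B$ over $B\subset[n]\setminus\{i,j\}$, where $L_B$ is spanned by some of $1,e_i,e_j,e_i\wedge e_j$. The operation acts on each $L_B$ separately. Its only effect is to replace a degree one part equal to $\langle e_j\rangle$ by $\langle e_i\rangle$. In other words, it replaces $\ha$ by $S_{ij}(\ha)$. So we may assume that $\ha$ is shifted.

By admissibility, $\ha$ has no $s$ pairwise disjoint members. By Fact \ref{fact-piv}, if $\omega_F$ lies in the final space, then $\piv(F)\in\ha$. This gives $|\hf_k|\leq w(\ha_k)$. Finally, adding all supersets of members of $\ha$ preserves these properties.
\end{proof}

We also need some estimates. Since $\prod_{i\geq1}(1-2^{-i})^{-1}<7/2$, we have
\begin{equation}\label{eq-up}
\gb N1<2q^{N-1},\qquad \gb N2<\frac83q^{2(N-2)},\qquad \gb Nk<\frac72q^{k(N-k)}.
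\end{equation}
For $k+3\leq a\leq N$,
\begin{equation}\label{eq-low}
\gb ak\Big/\gb Nk\geq q^{-k(N-a)}\prod_{i=0}^{k-1}\bigl(1-q^{-(a-i)}\bigr)\geq\frac78q^{-k(N-a)}.
\end{equation}

\begin{lemma}\label{lem-dens}
Let $\hh$ be a family of $k$-subsets of $[N]$, where $k\geq1$.
\begin{itemize}
\item[(i)] Let $1\leq i\leq k$ and $0\leq t\leq N$. If $|A\cap[t]|\geq i$ for all $A\in\hh$, then $w(\hh)\leq\gb kiq^{-i(N-t)}\gb Nk$.
\item[(ii)] Let $c\geq0$. If $\hh$ is shifted and some $k$-subset of $[N-c]$ is not in $\hh$, then $w(\hh)<2q^{-c-1}\gb Nk$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F$ be a uniformly random $k$-subspace of $\mathbb F_q^N$. By Fact \ref{fact-piv}, the ratio $w(\hh)/\gb Nk$ in (i) is at most the probability that $\dim(F\cap E_t)\geq i$. This is at most the expected number of $i$-subspaces of $F\cap E_t$, which is $\gb ki\gb ti/\gb Ni\leq\gb kiq^{-i(N-t)}$.

In (ii), shiftedness gives $[N-c-k+1,N-c]\notin\hh$. Hence every member of $\hh$ meets $[N-c-k]$. Now use (i) with $i=1$, and \eqref{eq-up}.
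\end{proof}

\begin{lemma}\label{lem-LYM}
Let $n\geq2m$ and let $\hf$ be an up-set of subspaces of $V$. Then
\[
\bigl(1-q^{-(n-2m+1)}\bigr)\sum_{k\leq m}|\hf_k|\leq|\hf_m|.
\]
In particular, $\sum_{k\leq m}|\hf_k|\leq\frac87|\hf_m|$ if $m\geq2$ and $n\geq3m$.
\end{lemma}

\begin{proof}
Counting inclusions gives $\gb{n-k+1}1|\hf_{k-1}|\leq\gb k1|\hf_k|$. Thus $|\hf_{k-1}|\leq q^{-(n-2m+1)}|\hf_k|$ for $k\leq m$, and we sum a geometric series.
\end{proof}

\section{Some structural lemmas}

From now on $n\geq s\geq3$, and $m,\ell$ are given by \eqref{eq-n}. Then $n\geq sm\geq3m$. Put
\[
x=n-\ell m=(s-\ell)(m+1),\qquad \alpha=|\hp_m|,\qquad\beta=|\hk_m|=\gb{\ell m-1}m.
\]
Note that either $x=0$ or $x\geq m+1$. By Fact \ref{fact-piv}, $\alpha$ is the total weight of the $m$-sets meeting $[\ell-1]$. If $m\geq2$ and $\ell\geq3$, then \eqref{eq-low} gives
\begin{equation}\label{eq-beta}
\beta\geq\frac78q^{-m(x+1)}\gb nm.
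\end{equation}

For $1\leq k\leq m$, the \emph{deficiency} of a $k$-set or a $k$-subspace is $m+1-k$.

\begin{fact}\label{fact-def}
Suppose that a family of subspaces has no $s$-matching and contains all $(m+1)$-subspaces. Then every matching formed by its members of dimension at most $m$ has total deficiency less than $\ell$. The same holds for families of sets, a matching being a collection of pairwise disjoint members.
\end{fact}

\begin{proof}
Otherwise take a minimal matching of total deficiency at least $\ell$. It has $h\leq\ell\leq s$ members, whose dimensions add up to at most $h(m+1)-\ell=n-(s-h)(m+1)$. So $s-h$ subspaces of dimension $m+1$ complete it to an $s$-matching. The proof for sets is identical.
\end{proof}

\begin{lemma}\label{lem-comp}
If $m\geq2$ and $n<\ell(m+1)-2$, then $|\hp|<|\hk|$.
\end{lemma}

\begin{proof}
Here $0\leq x\leq\ell-3$. Lemma \ref{lem-dens} (i) gives $\alpha\leq\gb m1q^{-(n-\ell+1)}\gb nm$, and
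\[
n-\ell+1-m(x+1)=(m-1)(\ell-1-x)\geq2(m-1).
\]
Since $\gb m1q^{-2(m-1)}\leq\frac34$, we obtain $\alpha\leq\frac67\beta$ from \eqref{eq-beta}. As $\hp$ is an up-set, Lemma \ref{lem-LYM} yields $\sum_{k\leq m}|\hp_k|\leq\frac{48}{49}\beta<\beta$.
\end{proof}

The next lemma is the main step. It shows that using small members in any other way than \eqref{eq-FK} does causes a loss of a constant proportion at level $m$.

\begin{lemma}\label{lem-key}
Let $\ha$ be a shifted up-set of non-empty subsets of $[n]$ which contains all $(m+1)$-sets and has no $s$ pairwise disjoint members. Suppose that $\ha$ has a member of size less than $m$, and that $\ha$ is not contained in the family \eqref{eq-FK}. Then
\[
w(\ha_m)<\bigl(1-q^{-(n-2m+1)}\bigr)\max\{\alpha,\beta\}.
\]
\end{lemma}

\begin{proof}
The assumptions imply $m\geq2$ and $[m-1]\in\ha$. This set has deficiency $2$, so $\ell\geq3$ by Fact \ref{fact-def}. We first establish three properties of $\ha$.
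\begin{itemize}
\item[(a)] Every $A\in\ha_m$ satisfies $|A\cap[i\ell-1]|\geq i$ for some $i\in[m]$.
\item[(b)] Some $m$-subset of $[\ell m-m-1]$ is not in $\ha$.
\item[(c)] There is an $(m-1)$-set $B\subset[\ell,\ell m]$ with $\{\ell-1\}\cup B\notin\ha$.
\end{itemize}

Property (a) is a standard observation of Frankl \cite{F87}. If it fails, then $\{\ell,2\ell,\ldots,m\ell\}\in\ha$. By shiftedness, the $\ell$ disjoint sets $\{j,\ell+j,\ldots,(m-1)\ell+j\}$, $j\in[\ell]$, are then in $\ha$, contrary to Fact \ref{fact-def}.

For (b), partition $[\ell m-m-1]$ into $[m-1]$ and $\ell-2$ sets of size $m$. The parts have total deficiency $\ell$, so one of the $m$-sets is not in $\ha$.

For (c), take $G\in\ha$ such that $k=|G|$ and $j=|G\cap[\ell-1]|$ satisfy $k+j\leq m$. Then
\[
G'=[j]\cup[\ell,\ell+k-j-1]\prec G,
\]
so $G'\in\ha$, and $G'$ has deficiency at least $j+1$. The set $[\ell,\ell m]\setminus G'$ has at least $(\ell-1)(m-1)$ elements. Choose in it pairwise disjoint $(m-1)$-sets $B_a$ for $j<a\leq\ell-1$. If (c) fails, then all the sets $\{a\}\cup B_a$ are in $\ha$ by shiftedness. Together with $G'$ they have total deficiency at least $\ell$, a contradiction.

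\medskip
\noindent\textbf{Case 1.} $x=0$.

By (b), Lemma \ref{lem-dens} (ii) applies with $N=n=\ell m$ and $c=m+1$. Using \eqref{eq-beta}, we get
\[
w(\ha_m)<2q^{-m-2}\gb nm\leq\frac12q^{-m}\gb nm\leq\frac47\beta.
\]
This suffices, since $1-q^{-(n-2m+1)}\geq\frac78$.

\medskip
\noindent\textbf{Case 2.} $x\geq m+1$.

For $i\in[m]$ let $y_i$ be the total weight of those $A\in\ha_m$ with $|A\cap[i\ell-1]|\geq i$. By (a),
\[
w(\ha_m)\leq y_1+\cdots+y_m.
\]
By (b) and Lemma \ref{lem-dens} (ii), with $N=\ell m-1$ and $c=m$,
\begin{equation}\label{eq-ym}
y_m<2q^{-m-1}\beta\leq2^{-m}\beta.
\end{equation}

Next we bound $y_1$. An $m$-set with least element $j$ has the form $\{j\}\cup\{j+b\colon b\in B\}$, where $B$ is an $(m-1)$-subset of $[n-j]$, and its weight is $q^{m(j-1)}w(B)$. So these sets have total weight
\[
c_j=q^{m(j-1)}\gb{n-j}{m-1},
\]
and $\alpha=c_1+\cdots+c_{\ell-1}$. For $j\leq\ell-2$ we have $n-j-m\geq2$, whence
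\[
\frac{c_{j+1}}{c_j}=q^m\,\frac{q^{n-j-m+1}-1}{q^{n-j}-1}\geq q-q^{-(n-j-m)}>\frac53.
\]
It follows that $c_{\ell-1}\geq\frac25\alpha$. The sets $B$ arising from members of $\ha_m$ with least element $\ell-1$ form a shifted family on $[n-\ell+1]$. By (c), this family omits an $(m-1)$-subset of $[n-\ell+1-x]$. Lemma \ref{lem-dens} (ii) shows that these members of $\ha_m$ have total weight less than $2q^{-x-1}c_{\ell-1}\leq\frac18c_{\ell-1}$. Therefore
\begin{equation}\label{eq-y1}
y_1\leq\alpha-\frac78c_{\ell-1}\leq\frac{13}{20}\alpha.
\end{equation}

The terms with $1<i<m$ occur only if $m\geq3$, and then $x\geq4$. By Lemma \ref{lem-dens} (i) and \eqref{eq-up},
\[
y_i\leq\frac72q^{-f_i}\gb nm,\qquad\text{where } f_i=i\bigl(x+1+(\ell-1)(m-i)\bigr).
\]
In this range,
\[
f_i-f_1=(i-1)\bigl(x+1+(\ell-1)(m-i-1)\bigr)\geq5(i-1).
\]
On the other hand, $f_1=n-m-\ell+2\geq3$. By \eqref{eq-low} and $m\geq3$,
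\[
\alpha\geq c_{\ell-1}\geq\frac78q^{\ell-2}\gb{n-1}{m-1}=\frac78q^{\ell-2}\,\frac{q^m-1}{q^n-1}\gb nm\geq\frac{49}{64}q^{-f_1}\gb nm.
\]
Consequently,
\begin{equation}\label{eq-mid}
\sum_{1<i<m}y_i\leq\frac72\cdot\frac1{31}\cdot\frac{64}{49}\,\alpha<\frac3{20}\alpha.
\end{equation}

By \eqref{eq-ym}, \eqref{eq-y1} and \eqref{eq-mid}, the ratio $w(\ha_m)/\max\{\alpha,\beta\}$ is at most $\frac{13}{20}+\frac14=\frac9{10}$ for $m=2$, and at most $\frac{13}{20}+\frac3{20}+\frac18=\frac{37}{40}$ for $m\geq3$. Finally, $n-2m+1=(\ell-2)m+x+1\geq6$, so $1-q^{-(n-2m+1)}\geq\frac{63}{64}>\frac{37}{40}$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

Let $\hf$ be a family of non-zero subspaces with no $s$-matching and $|\hf|=e_q(n,s)$. Then
\begin{equation}\label{eq-max}
|\hf|\geq\max\{|\hp|,|\hk|\}\geq\max\{\alpha,\beta\}+\sum_{k>m}\gb nk.
\end{equation}
Adding a superspace of a member creates no $s$-matching, so $\hf$ is an up-set. Let $\ha$ be the family of sets given by Proposition \ref{prop-red}.

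\begin{lemma}\label{lem-full}
The family $\ha$ contains every $(m+1)$-subset of $[n]$.
\end{lemma}

\begin{proof}
Suppose not. As $\ha$ is a shifted up-set, it contains neither $[n-m,n]$ nor $[n-m+1,n]$. Writing $Q=q^{m(n-m)}$, we obtain
\[
|\hf_{m+1}|\leq\gb n{m+1}-q^{n-2m-1}Q,\qquad|\hf_m|\leq\gb nm-Q.
\]
By \eqref{eq-up} and Lemma \ref{lem-LYM}, the sum $\sum_{k\leq m}|\hf_k|$ is less than $Q$ if $m=1$, less than $\frac87\cdot\frac53Q<2Q$ if $m=2$, and less than $\frac87\cdot\frac52Q<4Q$ if $m\geq3$. Since $n-2m-1\geq m-1$, in each case it is less than $q^{n-2m-1}Q$. Hence $|\hf|<\sum_{k>m}\gb nk$, contrary to \eqref{eq-max}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $\ell=1$, then Lemma \ref{lem-full} and Fact \ref{fact-def} show that $\ha$ has no member of size at most $m$. So $\hf$ consists of all subspaces of dimension greater than $m$, that is, $\hf=\hp(\{0\})$. Assume from now on that $\ell\geq2$.

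By \eqref{eq-max} we have $\sum_{k\leq m}|\hf_k|\geq\max\{\alpha,\beta\}$, and Lemma \ref{lem-LYM} gives
\[
w(\ha_m)\geq|\hf_m|\geq\bigl(1-q^{-(n-2m+1)}\bigr)\max\{\alpha,\beta\}.
\]
In view of Lemmas \ref{lem-full} and \ref{lem-key}, only two cases remain.

\medskip
\noindent\textbf{Case 1.} $\ha$ has no member of size less than $m$.

Then $\hf$ has no member of dimension less than $m$. By Fact \ref{fact-def}, $\ha_m$ has no $\ell$ pairwise disjoint members. Consider the $w(\ha_m)$ subspaces $F$ with $\piv(F)\in\ha_m$. By Fact \ref{fact-piv} and shiftedness, each $\omega_F$ is a combination of the $e_B$ with $B\in\ha_m$, so any $\ell$ of them have product zero. Thus these subspaces contain no $\ell$-matching, and Theorem \ref{thm-U} yields
\[
|\hf_m|\leq w(\ha_m)\leq\max\{\alpha,\beta\}.
\]
By \eqref{eq-max}, equality holds here, and $\hf$ contains every subspace of dimension greater than $m$.

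\medskip
\noindent\textbf{Case 2.} $\ha$ has a member of size less than $m$ and is contained in the family \eqref{eq-FK}.

The subspaces whose pivot sets lie in \eqref{eq-FK} are exactly the members of $\hp(E_{\ell-1})$. Hence $|\hf_k|\leq|\hp_k|$ for every $k$. By \eqref{eq-max}, equality holds for every $k$, and $|\hp|\geq|\hk|$. Since $m\geq2$ in this case, Lemma \ref{lem-comp} gives $n\geq\ell(m+1)-2$. Theorem \ref{thm-U} (i) then shows that $\alpha\geq\beta$.

\medskip
In both cases $\hf$ contains every subspace of dimension greater than $m$, and $|\hf_m|=\max\{\alpha,\beta\}$. By Fact \ref{fact-def}, $\hf_m$ has no $\ell$-matching. So it is one of the extremal families described in Theorem \ref{thm-U}.

If $n<\ell(m+1)-2$, then we are in Case 1, and $\hf_m$ consists of all $m$-subspaces of some $(\ell m-1)$-subspace $U$. Hence $\hf=\hk(U)$.

If $n\geq\ell(m+1)-2$, then $\hf_m=\hp(W)_m$ for some $(\ell-1)$-subspace $W$. Suppose that there is an $F\in\hf\setminus\hp(W)$, and put $j=\dim(F\cap W)$. Then $\dim F\leq m-j$, so $F$ has deficiency at least $j+1$. Choose $\ell-1-j$ vectors of $W$ that are linearly independent modulo $F$. Since
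\[
\dim F+(\ell-1-j)m\leq\ell m\leq n,
\]
we can extend each of these vectors to an $m$-subspace in such a way that the resulting subspaces and $F$ form a matching. The new subspaces meet $W$ non-trivially, so they belong to $\hf$. This matching has total deficiency at least $\ell$, contrary to Fact \ref{fact-def}. Therefore $\hf\subset\hp(W)$, and \eqref{eq-max} gives $\hf=\hp(W)$.
\end{proof}

\section{Concluding remarks}

In terms of the residue $\ell$, the threshold in Theorem \ref{thm-main} reads
\[
\ell\leq\frac{(m+1)s+2}{m+2}.
\]
It does not depend on $q$. For $\ell=s\geq3$ it always fails, and for $\ell<s$ it holds whenever $m\geq s-4$. Thus, for fixed $s\geq3$ and large $n$, the family $\hk$ is extremal when $s$ divides $n$, and $\hp$ is extremal for every other residue.

The proof does not specialize to sets. Lemmas \ref{lem-dens} and \ref{lem-full} rely on the geometric growth of the weights, which disappears at $q=1$.

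There is a second natural notion of matching for subspaces, in which the members are only required to have pairwise trivial intersections. Its uniform version was studied by Ihringer \cite{I}. The proof of Proposition \ref{prop-red} does not apply to that notion, and it would be interesting to solve the corresponding non-uniform problem for $s\geq3$.

\end{document}
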